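\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Hch}{H^{\mathrm{ch}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\rk}{rk}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nolabel}[thm]{ }

\begin{document}

\begin{center}
{\LARGE\bf Chiral homology of elliptic curves and the cohomology of Springer fibres}
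\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

\noindent\textbf{Abstract.} We compute the chiral homology of a smooth elliptic curve, in all degrees, for the simple quotient of a critical level $W$-algebra at a generic constant oper. The answer is the cohomology of a Springer fibre with its grading reversed. The proof identifies the whole second page of the Hodge spectral sequence with derived Poisson homology. We also construct simple quasi-lisse vertex operator algebras with a simple ordinary module whose Poisson homology is infinite dimensional.

\vspace*{3mm}
{\footnotesize\texttt{MSC Identifiers: 17B69; 14H52; 17B63; 17B08}}

\section{Introduction}

\begin{nolabel}
A vertex algebra $V$ determines a translation invariant chiral algebra on a smooth elliptic curve $E$, and so has chiral homology groups $\Hch_n(E,V)$ in the sense of Beilinson and Drinfeld \cite{BD}. The group $\Hch_0(E,V)$ is the space of coinvariants studied by Zhu \cite{Zhu}. Its dimension is at most that of the Poisson homology $\HP_0(R_V)$, where $R_V=V/V_{(-2)}V$. In particular it is finite when $V$ is quasi-lisse, meaning that $R_V$ is finitely generated and its spectrum has finitely many symplectic leaves \cite{AK}.
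\end{nolabel}

\begin{nolabel}
The higher groups are much less well understood. They vanish for integrable affine vertex algebras \cite[Corollary 7.6.4]{Ro}. Van Ekeren and Heluani studied the first of them in \cite{EH21,EH24}, and Nafcha has established gluing formulas at nodal curves \cite{Na}. In \cite{EH23} van Ekeren and Heluani introduced a Hodge filtration on the chiral complex and related one of its graded pieces in degree $n$ to $\HP_n(R_V)$. For classically free $V$ they deduced the bound $\dim\Hch_1(E,V)\le\dim\HP_1(R_V)$.
\end{nolabel}

\begin{nolabel}
One would like to go beyond bounds, and to read all of the groups $\Hch_n(E,V)$ from the geometry of $\Spec R_V$. For associative algebras there is a model for such a statement in the work of Etingof and Schedler, who relate the Poisson and Hochschild homology of finite $W$-algebras to the cohomology of Springer fibres \cite{ES2}. Our main result is a chiral counterpart.

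Let $\g$ be a simple Lie algebra of rank $r$ and $f\in\g$ a nilpotent element. Let $\CB_f$ be the Springer fibre of $f$, and put $d=\dim\CB_f$. The critical level $W$-algebra of $(\g,f)$ has a simple quotient $W_\chi$ for each constant oper $\chi\in\C^r$. This quotient quantizes the arc space of the nilpotent part of the Slodowy slice (see Section \ref{sec:W}).
\end{nolabel}

\begin{thm}\label{thm:A}
Let $E$ be a smooth elliptic curve and let $n\ge0$. For every $\chi\in\C^r$ we have
\[
\dim H^{2d-n}(\CB_f,\C)\le\dim\Hch_n(E,W_\chi)<\infty .
\]
The first inequality is an equality for $\chi$ in a nonempty Zariski open subset of $\C^r$, depending on $n$ and $E$. If $n=0$ it is an equality for every $\chi$.
\end{thm}

\begin{nolabel}
Thus for very general $\chi$ the chiral homology is concentrated in the even degrees from $0$ to $2d$, and its total dimension is the Euler characteristic of $\CB_f$. For every $\chi$ it is nonzero in degree $2d$, which is the dimension of the associated variety.

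Our second result marks a limit of the Poisson method. For a $V$-module $M$ write
\[
\HP_0(R_V,R_M)=M/(V_{(-2)}M+V_{(0)}M).
\]
This space is the upper bound for the elliptic coinvariants of $M$ which the method supplies. It is finite dimensional for $M=V$ quasi-lisse, and one might expect the same for all simple ordinary modules.
\end{nolabel}

\begin{thm}\label{thm:B}
There are simple, self-dual, quasi-lisse vertex operator algebras $V$ of CFT type which have a simple ordinary module $M$ with $\dim\HP_0(R_V,R_M)=\infty$.
\end{thm}

\begin{nolabel}
The natural general question is whether $\Hch_n(E,V)$ is finite dimensional for every quasi-lisse vertex operator algebra and every $n$. We do not settle it. The algebras of Theorem \ref{thm:A} are at the critical level, and we do not treat admissible levels. Nor do we determine the exceptional opers. Theorem \ref{thm:B} shows that a proof of finiteness which allows ordinary modules as coefficients cannot rest on Poisson homology alone.
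\end{nolabel}

\begin{nolabel}
The ingredients of the proof of Theorem \ref{thm:A} have the following origins. The explicit chains of Section \ref{sec:gr} are those of \cite{EH23}. The use of holonomic $\CD$-modules to bound Poisson homology is due to Etingof and Schedler \cite{ES1}. Deforming to a smooth symplectic variety and applying Brylinski's theorem \cite{Br} is a familiar way to compute Hochschild homology; compare \cite{NT,ES2}.
\end{nolabel}

\section{Preliminaries on vertex algebras}

\begin{nolabel}
We work over $\C$. We write $a_{(n)}b$ for the products and $T$ for the translation operator. Our dg vertex algebras lie in nonnegative homological degrees. Their differential $\partial$ has degree $-1$ and is a derivation of all products, and the Koszul sign rule is understood.

Let $B$ be a polynomial ring on finitely many generators of positive integer degree, possibly $B=\C$. For a point $\chi\in\Spec B$, a subscript $\chi$ denotes the fibre at $\chi$. The origin is denoted $0$.
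\end{nolabel}

\begin{defn}\label{def:semifree}
A \emph{semifree} vertex algebra over $B$ is a $B$-linear dg vertex algebra $K$ with an exhaustive increasing filtration $G_pK$, $p\ge0$, compatible with the degrees in $B$, such that the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $TG_p\subset G_p$ and $\partial G_p\subset G_{p-1}$.
\item $(G_p)_{(n)}G_q\subset G_{p+q}$ for all $n$, and $(G_p)_{(n)}G_q\subset G_{p+q-1}$ for $n\ge0$.
\item As an algebra with derivation, $\gr K=B\otimes\Sym(\C[T]\otimes Q)$, where $Q$ is finite dimensional and lies in positive filtration degrees.
\end{enumerate}
We allow $p\in\frac12\Z$. In that case $K$ is to be graded by $\frac12\Z/\Z$, compatibly with all operations, with $G_p$ contained in the component of class $p$, and $\gr_p=G_p/G_{p-1}$. The two components are then filtered separately.
\end{defn}

\begin{nolabel}
Let $R=B\otimes\Sym Q$ be the quotient of $\gr K$ by the ideal generated by the image of $T$. The symbols of $a_{(0)}b$ and of $\partial$ make $R$ a dg Poisson algebra over $B$. Both operations have degree $-1$ for the grading that comes from the filtration.

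Let $\Omega_{R/B}=R\otimes\Sym(Q[1])$ be the algebra of forms, in which $dq$ has homological degree one more than $q$. It carries the differential $\partial$, and also the Lichnerowicz differential, given on even elements by
\begin{equation}\label{eq:delta}
\begin{split}
\delta(b\,da^1\cdots da^n)={}&\sum_i(-1)^{n-i}\{a^i,b\}\,da^1\cdots\widehat{da^i}\cdots da^n\\
&+\sum_{i<j}(-1)^{n-i}\,b\,da^1\cdots\widehat{da^i}\cdots d\{a^i,a^j\}\cdots da^n.
\end{split}
\end{equation}
We call $\CP=(\Omega_{R/B},\partial+\delta)$ the \emph{derived Poisson complex} of $K$. It is a complex of graded free $B$-modules, and its grading is bounded below.
\end{nolabel}

\section{A chiral homology complex}

\begin{nolabel}
Let $x$ be the flat coordinate on $E$. Let $\Gamma_n$ be the coordinate ring of the space of $n$ distinct ordered points of $E\setminus\{0\}$. The space $\Gamma_n\otimes K^{\otimes n+1}$, in which the tensor power is taken over $B$, carries commuting operators $\partial_{x_i}+T_i$ for $1\le i\le n$. We form their Koszul complex, shift it by $n$, take coinvariants for the signed action of the symmetric group, and sum over $n\geq 0$.

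The differential is the sum of the Koszul differential, of $\partial$, and of the residues along $x_i=x_j$ and $x_i=0$ taken against the vertex operators. The resulting complex $\CC(K)$ is the Beilinson--Drinfeld chiral complex with the vacuum module inserted at $0$, and its homology is $\Hch_\bullet(E,K)$ \cite[4.2.19, 4.4.3]{BD}. The unordered complex of \cite{EH23} is obtained by replacing each Koszul complex with its zeroth homology. As in that article, we write chains of Koszul degree $0$ as $\varphi(x_1,\dots,x_n)\cdot a^1\cdots a^n\mid b$.
\end{nolabel}

\begin{nolabel}\label{no:formal}
The complex $\CC(K)$ is assembled from tensor powers of $K$ by exact operations, and only finitely many $n$ contribute in each degree. Hence $\CC$ preserves quasi-isomorphisms of dg vertex algebras over $\C$. If $K$ is semifree over $B$, then $\CC(K)$ is a complex of free $B$-modules with $\CC(K)_\chi=\CC(K_\chi)$. The filtration of $K$ induces one on $\CC(K)$, with $\gr\CC(K)=\CC(\gr K)$. This filtration is exhaustive and bounded below, so its spectral sequence converges.
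\end{nolabel}

\begin{nolabel}\label{no:abelian}
We shall use the computation of chiral homology for enveloping algebras \cite[Section 4.8]{BD}, in the abelian case. Let $A=B\otimes\Sym(\C[T]\otimes Q)$, considered as a commutative vertex algebra. The abelian Lie algebra $Q\otimes\Gamma_1$ acts on $A$, the element $q\otimes\varphi$ acting by $\operatorname{res}_{x=0}\varphi(x)Y(q,x)$. Then the map
\[
b\otimes(q_1\otimes\varphi_1)\wedge\cdots\wedge(q_n\otimes\varphi_n)\longmapsto\varphi_1(x_1)\cdots\varphi_n(x_n)\cdot q_1\cdots q_n\mid b
\]
is a quasi-isomorphism from the Chevalley--Eilenberg complex of this action to $\CC(A)$.
\end{nolabel}

\section{The associated graded and Poisson homology}\label{sec:gr}

\begin{prop}\label{prop:E2}
Let $K$ be semifree over $B$. The filtration of $\CC(K)$ gives a $B$-linear spectral sequence whose first page is the complex $\CP$. Thus
\[
E^2_n=H_n(\CP)\ \Longrightarrow\ \Hch_n(E,K).
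\]
\end{prop}

\begin{proof}
Put $A=\gr K$. All nonnegative products vanish in $A$, so only the polar part of a function contributes to a residue. It follows that each constant chain $1\cdot a^1\cdots a^n\mid b$ is a cycle of $\CC(A)$.

We recall from \cite[Section 8]{EH23} the relations among these cycles. The boundaries of chains with coefficient $\wp(x_i)$ or $\wp(x_i-x_j)$ show that the class of a constant chain depends only on the images of its entries in $R$. The function $\zeta(x_i-x_j)-\zeta(x_i)+\zeta(x_j)$ has simple poles with constant residues. The boundaries of chains with this coefficient show that the class obeys the Leibniz rule in each $a^i$. We therefore have a map
\begin{equation}\label{eq:iota}
\Omega_{R/B}\to H_\bullet(\CC(A)),\qquad b\,da^1\cdots da^n\mapsto[\,1\cdot a^1\cdots a^n\mid b\,].
\end{equation}

The ring $\Gamma_1$ has a basis consisting of $1$ and the derivatives $\wp^{(k)}$, $k\ge0$. On $A$ the element $q\otimes1$ acts as zero, while $q\otimes\wp^{(k)}$ acts as multiplication by $\pm T^{k+1}q$. The complex of \S\ref{no:abelian} is thus the tensor product of $\Sym(Q[1])$ with the Koszul complex of $A$ on the free generators $T^{k+1}q$. That Koszul complex is a resolution of $R$. Hence \eqref{eq:iota} is an isomorphism.

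To find the differential of the first page, lift the entries of a constant chain to $K$. The residue of a vertex operator against the function $1$ is the zeroth product. The boundary of the lifted chain is therefore a sum of constant chains. In each of them either $a^i_{(0)}$ has been applied to $b$ or to a later $a^j$, or $\partial$ has been applied to one entry. Each of these operations lowers the filtration by $1$. Under \eqref{eq:iota} the symbols of the first two kinds of term give \eqref{eq:delta}, and those of the third give $\partial$.
\end{proof}

\begin{nolabel}
Let $S$ be the affine space whose coordinate ring is the part of the fibre $R_0$ in homological degree $0$. Then $Y_0=\Spec H_0(R_0,\partial)$ is a closed Poisson subscheme of $S$.
\end{nolabel}

\begin{prop}\label{prop:fg}
If $Y_0$ has finitely many symplectic leaves, then every $H_n(\CP)$ is a finitely generated $B$-module.
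\end{prop}

\begin{proof}
We first treat the fibre $\CP_0$. Each of its terms is a free $\OO(S)$-module of finite rank, and its differential is a differential operator of order at most one. Let $\CD$ be the Weyl algebra of $S$. Then $\CP_0\otimes_{\OO(S)}\CD$ is a complex of free right $\CD$-modules of finite rank, whose tensor product over $\CD$ with $\OO(S)$ is $\CP_0$.

Filter this complex by the sum of the order in $\CD$ and the form degree. The associated graded complex is $\CP_0\otimes_{\OO(S)}\OO(T^*S)$. Its differential is $\partial$ plus the principal symbol of $\delta$, and is an $\OO(T^*S)$-linear derivation. Two kinds of function are boundaries in it. The first are the elements $\partial\eta$, with $\eta\in Q$ of homological degree $1$. The second are the symbols of the Hamiltonian vector fields of the coordinates $q$ on $S$, which up to sign are the boundaries of the $dq$. These functions therefore annihilate the homology.

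Their common zeros are the covectors at points of $Y_0$ which vanish on all Hamiltonian vector fields. This set is the union of the conormal bundles of the leaves of $Y_0$, so it has dimension at most $\dim S$. It follows that the homology modules of $\CP_0\otimes_{\OO(S)}\CD$ are holonomic. By Bernstein's theorem, $\operatorname{Tor}^{\CD}_\bullet(N,\OO(S))$ is finite dimensional for holonomic $N$. Hence each $H_n(\CP_0)$ is finite dimensional.

Now let $b_1,\dots,b_r$ be the generators of $B$, and put $\CP^j=\CP/(b_1,\dots,b_j)$. There is an injection $H_n(\CP^{j-1})/b_jH_n(\CP^{j-1})\to H_n(\CP^j)$. The gradings are bounded below, so the graded Nakayama lemma applies. Descending induction on $j$ finishes the proof.
\end{proof}

\section{Degeneration at a generic parameter}

\begin{lem}\label{lem:semi}
Let $C$ be a complex of free $B$-modules in nonnegative degrees, each of whose homology modules is finitely generated. Then $\rk_BH_n(C)\le\dim H_n(C_\chi)<\infty$ for all $\chi$, and equality holds on a nonempty Zariski open set.
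\end{lem}

\begin{proof}
Since $B$ is Noetherian, $C$ is homotopy equivalent to a complex $F$ of free modules of finite rank. The dimension of $H_n(F_\chi)$ is $\rk F_n$ minus the ranks at $\chi$ of the two adjacent differentials. The rank of a polynomial matrix is largest on a nonempty open set, where it equals the rank over the field of fractions.
\end{proof}

\begin{thm}\label{thm:general}
Let $K$ be semifree over $B$, and suppose that $Y_0$ has finitely many symplectic leaves. Suppose that for $\chi$ in a nonempty open subset of $\Spec B$, the algebra $(R_\chi,\partial)$ is a resolution of the coordinate ring of a smooth symplectic variety $Y_\chi$ of dimension $2d$. Suppose that the Betti numbers $\beta_j$ of $Y_\chi$ do not depend on $\chi$ and vanish for odd $j$. Then
\[
\beta_{2d-n}\le\dim\Hch_n(E,K_\chi)<\infty
\]
for every $\chi\in\Spec B$, with equality on a nonempty Zariski open set.
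\end{thm}

\begin{proof}
Let $\chi$ lie in the given open subset. The projection $R_\chi\to\OO(Y_\chi)$ is a Poisson map, so it induces a map of complexes $\CP_\chi\to(\Omega^\bullet_{Y_\chi},\delta)$. Since $R_\chi$ is a free resolution of a smooth algebra, the induced map $(\Omega^j_{R_\chi},\partial)\to\Omega^j_{Y_\chi}$ is a quasi-isomorphism for each $j$. Filtering by $j$ shows that the map of total complexes is a quasi-isomorphism too.

The symplectic star operator identifies $(\Omega^\bullet_{Y_\chi},\delta)$, up to signs, with the de Rham complex graded in reverse \cite{Br}. As $Y_\chi$ is affine, we get $\dim H_n(\CP_\chi)=\beta_{2d-n}$. By Proposition \ref{prop:fg} and Lemma \ref{lem:semi}, the module $E^2_n=H_n(\CP)$ is finitely generated of rank $\beta_{2d-n}$. In particular it is a torsion module when $n$ is odd.

A differential on a later page joins an odd degree to an even one. Its source or its target is therefore torsion, and so its image is torsion. Hence $E^s_n$ has rank $\beta_{2d-n}$ for every $s\ge2$. The boundaries on successive pages form an ascending chain of submodules of $E^2_n$, and this chain stabilises. So only finitely many nonzero differentials enter any one degree. Applying this in degrees $n$ and $n-1$ gives $E^\infty_n=E^s_n$ for large $s$.

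Put $H=H_n(\CC(K))$. We have shown that $\gr H$ is finitely generated of rank $\beta_{2d-n}$. Then $H$ is finitely generated, and it has the same rank. To see this, lift a maximal $B$-independent family of homogeneous elements of $\gr H$. The lifts span a free submodule $F\subset H$, and $\gr(H/F)$ is finitely generated and torsion. The dimensions of the filtered pieces of $H/F$ thus grow more slowly than those of $B$. So $H/F$ contains no copy of $B$, and it is torsion.

The theorem now follows from Lemma \ref{lem:semi} applied to $\CC(K)$, together with \S\ref{no:formal}.
\end{proof}

\section{$W$-algebras at the critical level}\label{sec:W}

\begin{nolabel}\label{no:slice}
Let $S=f+\g^e$ be the Slodowy slice of an $\mathfrak{sl}_2$-triple $(e,h,f)$. Let $p_1,\dots,p_r$ be the restrictions to $S$ of homogeneous generators of the ring of invariant polynomials, of degrees $d_1,\dots,d_r$. For $\chi\in\C^r$ let $S_\chi\subset S$ be the fibre $\{p_i=\chi_i\}$. We use the following facts.
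\begin{enumerate}[label=(\alph*)]
\item The map $(p_1,\dots,p_r)$ is flat, with fibres of dimension $2d$. The symplectic leaves of $S$ are the components of its intersections with adjoint orbits \cite{Sl,GG}. In particular $S_0$ has finitely many leaves, and $S_\chi$ is smooth and symplectic when $\chi$ is regular semisimple.
\item For regular semisimple $\chi$, the variety $S_\chi$ is diffeomorphic to the Springer resolution of $S_0$, and is therefore homotopy equivalent to $\CB_f$ \cite{Sl}. The odd cohomology of $\CB_f$ vanishes \cite{DLP}.
\item The elements $T^kp_i$, for $k\ge0$ and $1\le i\le r$, form a regular sequence in the arc algebra of $S$. Indeed the adjoint quotient map of $\g$ induces flat maps on jet schemes \cite{EF}. The same then holds for $S$, because the action map $G\times S\to\g$ of the adjoint group $G$ is smooth.
\end{enumerate}
\end{nolabel}

\begin{nolabel}
Let $W$ be the universal $W$-algebra of $(\g,f)$ at the critical level, with its Dynkin grading by $\frac12\Z_{\ge0}$. It is freely generated, and $R_W=\OO(S)$ as Poisson algebras \cite{DK}. We filter $W$ by giving each strong generator, and all of its derivatives, degree equal to the conformal weight of the generator. Then $\gr W$ is the arc algebra of $S$.

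By \cite{Ar1}, the centre of $W$ is the Feigin--Frenkel centre. It is freely generated by elements $P_i$ of weight $d_i$ whose symbols are the $p_i$. For $\chi\in\C^r$ we let $W_\chi$ be the quotient of $W$ by the ideal generated by the $P_i-\chi_i\vac$. It is shown in \cite{Ar1} that $W_\chi$ is simple and that $\gr W_\chi$ is the arc algebra of $S_0$.
\end{nolabel}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $B=\C[b_1,\dots,b_r]$ with $\deg b_i=d_i$. Let $\Lambda$ be the commutative vertex superalgebra freely generated by odd elements $\eta_1,\dots,\eta_r$ of homological degree $1$. We put
\[
K=B\otimes W\otimes\Lambda,\qquad\partial\eta_i=P_i-b_i\vac,\qquad\partial(B\otimes W)=0.
\]
Because the $P_i$ are central, these formulas extend to a differential on the vertex algebra $K$.

We claim that $K_\chi\to W_\chi$ is a quasi-isomorphism for every $\chi$. Give each $T^k\eta_i$ filtration degree $d_i$. Then $\gr K_\chi$ is the Koszul complex of the sequence $T^kp_i$, which is regular by \S\ref{no:slice}(c). So $K_\chi$ has no higher homology, and its zeroth homology is $W_\chi$ by definition. By \S\ref{no:formal} we have $\Hch_\bullet(E,W_\chi)=\Hch_\bullet(E,K_\chi)$.

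Now give each $T^k\eta_i$ filtration degree $d_i+1$ instead. With this filtration $K$ is semifree over $B$. The algebra $R_\chi$ is the Koszul complex of the functions $p_i-\chi_i$ on $S$, and so it resolves $\OO(S_\chi)$. By \S\ref{no:slice}(a) and (b), the hypotheses of Theorem \ref{thm:general} hold with $Y_\chi=S_\chi$ and $\beta_j=\dim H^j(\CB_f,\C)$. This proves all assertions but the last.

For the last assertion, note that $K_\chi$ is itself semifree over $\C$. The constants $\chi_i$ lie in lower filtration degree than the $P_i$, so its derived Poisson complex is $\CP_0$. Proposition \ref{prop:E2} gives
\[
\dim\Hch_0(E,W_\chi)\le\dim H_0(\CP_0)=\dim\HP_0(\OO(S_0)).
\]
By the theorem of Etingof and Schedler \cite{ES2}, the right hand side equals $\dim H^{2d}(\CB_f,\C)$.
\end{proof}

\begin{nolabel}
For $f=0$ the Springer fibre is the flag variety. So for the simple critical level affine vertex algebra at a very general constant oper,
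\[
\sum_n\dim\Hch_n(E,W_\chi)\,t^n=\prod_{i=1}^r\frac{1-t^{2d_i}}{1-t^2}.
\]
For $\g$ simply laced and $f$ subregular, $S_0$ is a Kleinian singularity and the sum is $r+t^2$.
\end{nolabel}

\section{Poisson homology with coefficients in a module}

\begin{nolabel}
Let $U$ be the $\beta\gamma$-system, generated by even fields $u$ and $v$ of weight $\frac12$ with $u(z)v(w)\sim(z-w)^{-1}$. Fix $m\ge3$. Let $\Gamma\subset SL_2(\C)$ be the binary dihedral group of order $4m$, generated by
\[
\sigma:(u,v)\mapsto(e^{\pi i/m}u,\,e^{-\pi i/m}v),\qquad\rho:(u,v)\mapsto(v,-u).
\]
We put $V=U^\Gamma$.

The subalgebra $U^{\pm1}$ is the simple affine vertex algebra $L_{-1/2}(\mathfrak{sl}_2)$. It is quasi-lisse, because its level is admissible \cite{Ar2}. The algebra $V$ is a finite orbifold of it. Hence $V$ is simple \cite{DM}, and it is finitely strongly generated and quasi-lisse \cite[Theorem 1.2 and Corollary 1.3]{Ri}.

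The only $\sigma$-invariant vector of weight $1$, up to a scalar, is $uv$, and $\rho$ changes its sign. So $V_0=\C\vac$ and $V_1=0$, and $V$ is self-dual by \cite{Li}.
\end{nolabel}

\begin{nolabel}
Put $\alpha=1/m$, so that $0<\alpha<\frac12$. Consider the fields
\[
u(z)=\sum_{s\in\alpha-\frac12+\Z}u_sz^{-s-\frac12},\qquad v(z)=\sum_{s\in\frac12-\alpha+\Z}v_sz^{-s-\frac12},\qquad[u_s,v_{s'}]=\delta_{s+s',0}.
\]
They act on the Fock space $F$, which is the polynomial ring in the modes of negative index. This makes $F$ a twisted $U$-module for one of the automorphisms $\sigma^{\pm2}$, and hence an untwisted $V$-module. No mode has index $0$, so $F$ is ordinary.

Let $y=u_{\alpha-1/2}$. Let $\Phi\subset F^*$ be the infinite dimensional space of functionals which vanish on every monomial other than the powers of $y$.
\end{nolabel}

\begin{prop}\label{prop:Phi}
If $\phi\in\Phi$ and $a\in V$ is homogeneous of positive weight, then $\phi\circ a_{(n)}=0$ for all $n\le0$.
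\end{prop}

\begin{proof}
Consider a monomial $c\in U$ with $p$ factors of the form $T^iu$ and $q$ factors of the form $T^jv$. Let $\ell$ be the total number of derivatives in $c$.

On $F$, the contraction of $u(z_1)$ with $v(z_2)$ is $(z_2/z_1)^\alpha(z_1-z_2)^{-1}$. Its difference from $(z_1-z_2)^{-1}$ is regular on the diagonal and homogeneous of degree $-1$. By Wick's theorem for twisted fields (compare \cite[Section 9.2]{FLM}), the field $Y(c,z)$ is therefore a sum of normally ordered products. In each product, some pairs $(T^iu,T^jv)$ have been replaced by scalar multiples of $z^{-1-i-j}$.

In a normally ordered product the modes of negative index stand on the left, and they commute. Composition with $\phi$ kills every term which contains such a mode other than $y$. In the surviving terms, each factor $u(z)$ contributes a power of $z$ with exponent at most $-\alpha$. Each factor $v(z)$ contributes an exponent at most $-(1-\alpha)$, and each derivative lowers the exponent by $1$. The contracted pairs obey the same count. Thus $\phi\circ Y(c,z)$ involves only powers $z^{-k}$ with
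\begin{equation}\label{eq:order}
k\ge\alpha p+(1-\alpha)q+\ell.
\end{equation}

Now let $c$ be a monomial occurring in $a$. Invariance under $\sigma$ gives $p\equiv q\pmod{2m}$. If $p\ne q$, then one of them is at least $2m$, and the right hand side of \eqref{eq:order} is at least $2m\alpha=2$. If $p=q$, then the right hand side equals $p+\ell$. This is the weight of $a$, which is at least $2$ since $V_1=0$. In both cases $k\ge2$. As $a_{(n)}$ is the coefficient of $z^{-n-1}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $\vac_{(-2)}=\vac_{(0)}=0$. So by Proposition \ref{prop:Phi}, every $\phi\in\Phi$ vanishes on $V_{(-2)}F+V_{(0)}F$. Hence $\HP_0(R_V,R_F)$ is infinite dimensional.

The algebra $V$ has only finitely many simple ordinary modules \cite{AK}. The weight spaces of $F$ are finite dimensional, so $F$ has finite length. The functor $M\mapsto\HP_0(R_V,R_M)$ is right exact. Its value on at least one composition factor of $F$ must therefore be infinite dimensional.
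\end{proof}

\begin{nolabel}
Let $M$ be as in Theorem \ref{thm:B}. The elliptic coinvariants of $M$ are the fibres of the module
\[
M\otimes\C[G_4,G_6]\big/\big\langle\,a_{(0)}w,\ \operatorname{res}_{x=0}\wp(x)Y(a,x)w\ \big|\ a\in V,\ w\in M\big\rangle
\]
over the ring of modular forms. The fibre at $G_4=G_6=0$, which corresponds to the cuspidal cubic, is $\HP_0(R_V,R_M)$. So this module is not finitely generated. For the vacuum module, finite generation of the same module is the starting point of the modularity arguments of \cite{Zhu} and \cite{AK}.
\end{nolabel}

\begin{thebibliography}{99}

\bibitem{Ar1} T. Arakawa. $W$-algebras at the critical level. In \emph{Algebraic groups and quantum groups}, Contemp. Math. 565, 1--13, 2012.

\bibitem{Ar2} T. Arakawa. Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras. \emph{Int. Math. Res. Not.}, 2015(22):11605--11666.

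\bibitem{AK} T. Arakawa and K. Kawasetsu. Quasi-lisse vertex algebras and modular linear differential equations. In \emph{Lie groups, geometry, and representation theory}, Progr. Math. 326, 41--57, 2018.

\bibitem{BD} A. Beilinson and V. Drinfeld. \emph{Chiral algebras}. AMS Colloquium Publications 51, 2004.

\bibitem{Br} J.-L. Brylinski. A differential complex for Poisson manifolds. \emph{J. Differential Geom.}, 28:93--114, 1988.

\bibitem{DLP} C. De Concini, G. Lusztig and C. Procesi. Homology of the zero-set of a nilpotent vector field on a flag manifold. \emph{J. Amer. Math. Soc.}, 1:15--34, 1988.

\bibitem{DK} A. De Sole and V. G. Kac. Finite vs affine $W$-algebras. \emph{Jpn. J. Math.}, 1:137--261, 2006.

\bibitem{DM} C. Dong and G. Mason. On quantum Galois theory. \emph{Duke Math. J.}, 86:305--321, 1997.

\bibitem{EF} D. Eisenbud and E. Frenkel. Appendix to M. Musta\c{t}\u{a}, Jet schemes of locally complete intersection canonical singularities. \emph{Invent. Math.}, 145:397--424, 2001.

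\bibitem{EH21} J. van Ekeren and R. Heluani. Chiral homology of elliptic curves and the Zhu algebra. \emph{Comm. Math. Phys.}, 386:495--550, 2021.

\bibitem{EH24} J. van Ekeren and R. Heluani. The first chiral homology group. arXiv:2103.06322.

\bibitem{EH23} J. van Ekeren and R. Heluani. A Hodge filtration on chiral homology and Poisson homology of associated schemes. arXiv:2311.16327.

\bibitem{ES1} P. Etingof and T. Schedler. Poisson traces and $D$-modules on Poisson varieties. \emph{Geom. Funct. Anal.}, 20:958--987, 2010.

\bibitem{ES2} P. Etingof and T. Schedler. Traces on finite $W$-algebras. \emph{Transform. Groups}, 15:843--850, 2010.

\bibitem{FLM} I. Frenkel, J. Lepowsky and A. Meurman. \emph{Vertex operator algebras and the Monster}. Academic Press, 1988.

\bibitem{GG} W. L. Gan and V. Ginzburg. Quantization of Slodowy slices. \emph{Int. Math. Res. Not.}, 2002(5):243--255.

\bibitem{Li} H. Li. Symmetric invariant bilinear forms on vertex operator algebras. \emph{J. Pure Appl. Algebra}, 96:279--297, 1994.

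\bibitem{Na} E. Nafcha. Nodal degeneration of chiral algebras I, II. arXiv:2603.30037 and arXiv:2606.13986.

\bibitem{NT} R. Nest and B. Tsygan. Algebraic index theorem. \emph{Comm. Math. Phys.}, 172:223--262, 1995.

\bibitem{Ri} A. Riesen. Associated varieties of finite-group orbifolds. arXiv:2611.03611.

\bibitem{Ro} N. Rozenblyum. Connections on moduli spaces and infinitesimal Hecke modifications. arXiv:2108.07745.

\bibitem{Sl} P. Slodowy. \emph{Four lectures on simple groups and singularities}. Communications of the Mathematical Institute 11, Rijksuniversiteit Utrecht, 1980.

\bibitem{Zhu} Y. Zhu. Modular invariance of characters of vertex operator algebras. \emph{J. Amer. Math. Soc.}, 9:237--302, 1996.

\end{thebibliography}
\end{document}
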